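\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Sharp constants in quasihyperbolic geometry]
{On the sharp uniqueness and convexity constants in quasihyperbolic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 53C22}
\keywords{Quasihyperbolic geodesic, quasihyperbolic ball, Hilbert space}

\begin{abstract}
We determine the optimal constants in Väisälä's conjectures on the quasihyperbolic metric in all dimensions $n\geq3$. Quasihyperbolic balls of radius at most $1$ are strictly convex. Two points at distance at most $2\tau=2.3993\ldots$, where $\tau\tanh\tau=1$, are joined by exactly one geodesic. Neither bound can be improved, so the planar uniqueness constant $\pi$ fails in space. Both results hold in every real Hilbert space, and in infinite dimensions $2\tau$ is also the sharp bound for the existence of geodesics. We also find the sharp constants for local geodesics, for prolongation in $\rn$, and for the quasihyperbolic convexity of balls.
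\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a real Hilbert space of dimension at least two, for instance $\rn$. Let $\Omega\subsetneq H$ be a domain and write $\delta(z)=\operatorname{dist}(z,H\setminus\Omega)$. The \textit{quasihyperbolic length} and \textit{distance} are
\begin{equation*}
l_Q(\gamma)=\int_\gamma\frac{|dz|}{\delta(z)}\quad\text{and}\quad d_Q(x,y)=\inf_\gamma l_Q(\gamma),
\end{equation*}
where $\gamma$ runs through the rectifiable paths from $x$ to $y$ in $\Omega$. A path attaining the infimum is a \textit{geodesic}, and $B_Q(x,r)$ is the open ball of $d_Q$. The metric goes back to Gehring and Palka \cite{GP}. In $\rn$ geodesics always exist \cite{GO} and have Lipschitz derivatives \cite{Ma}. In infinite dimensions they need not exist \cite{V0}; see \cite{V1} for the basic theory in Hilbert spaces.

The local geometry of $d_Q$ is the subject of five conjectures of Väisälä \cite{V2}. Each asks for a positive constant that works for all domains in $\rn$.

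\subsection*{Convexity conjecture}
If $r<c_C$, then $B_Q(x,r)$ is strictly convex, that is, it contains the open segment between any two distinct points of its closure.

\subsection*{Uniqueness conjecture}
Points with $d_Q(x,y)<c_U$ are joined by only one geodesic.

\subsection*{Local geodesic conjecture}
A path of length at most $c_{LG}$ which is locally a geodesic is a geodesic.

\subsection*{Prolongation conjecture}
A geodesic of length less than $c_P$ extends to a geodesic of length $c_P$.

\subsection*{Quasihyperbolic convexity conjecture}
If $r<c_{QH}$, then $B_Q(x,r)$ is quasihyperbolically convex, that is, it contains all geodesics between its points.

\medskip
In the plane the sharp constants are known. Väisälä \cite{V2} obtained $c_C=1$, Luiro \cite{Lu} obtained $c_U=\pi$, and Herron \cite{He} proved sharp forms of the last four conjectures. For general $n$, Luiro \cite{Lu} gave the values $c_C=\frac1{100}$ and $c_U=\frac1{50}$. The best earlier constants we know of are due to Ikonen and Pandey \cite{IP}. They showed that quasihyperbolic domains in $\rn$ are CAT(2) spaces and deduced all five conjectures with
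\begin{gather*}
c_C=\frac{\arctan\sqrt2}{\sqrt2}\approx0.6755,\qquad c_{QH}=\frac{\pi}{2\sqrt2}\approx1.1107,\\
c_U=c_{LG}=c_P=\frac{\pi}{\sqrt2}\approx2.2214.
\end{gather*}
Their curvature bound $2$ is optimal for $n\geq3$. It turns out that none of these five constants is, and we find the optimal ones.

\begin{theorem}\label{convex}
If $0<r\leq1$, then every ball $B_Q(x,r)$ in every domain $\Omega\subsetneq H$ is strictly convex. Moreover, for each $y\in\partial B_Q(x,r)$ there is a unit vector $\nu$ such that
\begin{equation}\label{support}
\nu\cdot(z-y)\leq-\frac{1-r}{2r\,\delta(y)}\,|z-y|^2\quad\text{for all }z\in\overline B_Q(x,r).
\end{equation}
The bound $r\leq 1$ is sharp in every dimension.
\end{theorem}

Let $\tau=1.19967\ldots$ be the positive root of $\tau\tanh\tau=1$.

\begin{theorem}\label{unique}
The following hold in every domain $\Omega\subsetneq H$.
\begin{enumerate}
\item If $d_Q(x,y)\leq2\tau$, then there is exactly one geodesic from $x$ to $y$.
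\item Every local geodesic of length at most $2\tau$ is a geodesic.
\item If $\dim H<\infty$, then every geodesic of length less than $2\tau$ is an initial part of a geodesic of length $2\tau$.
\end{enumerate}
If $\dim H\geq3$, then $2\tau$ cannot be replaced by a larger number in the uniqueness part of (1), in (2) or in (3), even for starlike domains. If $\dim H=\infty$, the same is true of the existence part of (1).
\end{theorem}

For $a>0$, let $\rho_a$ be the unique root $t$ of
\begin{equation}\label{rho}
t+\tfrac12\sinh(2t-2a)=\coth a.
\end{equation}
It is positive and continuous in $a$, and it tends to infinity as $a\to0$ or $a\to\infty$. Put $\rho=\min_{a>0}\rho_a$. Then $\rho\leq\rho_\tau=\tau$, and numerically $\rho\approx1.1395$.

\begin{theorem}\label{qhconvex}
If $0<r\leq\rho$, then every ball $B_Q(x,r)$ in every domain $\Omega\subsetneq H$ is quasihyperbolically convex. The bound is sharp if $\dim H\geq3$.
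\end{theorem}

Prolongation is the only statement for which we need finite dimension, and we make no claim about it when $\dim H=\infty$.

Here is the idea of the proofs. As in \cite{Lu}, we compare two paths at equal quasihyperbolic times and use the semiconcavity of $\delta$. Instead of averaging the paths, however, we use the Euler equation of one of them. Let $\gamma$ be a geodesic of length $L$, let $f=\delta\circ\gamma$, and let $\gamma+w$ be a path with the same starting point and no greater quasihyperbolic speed. The concavity of $\delta(z)^2-|z|^2$ then gives
\begin{equation*}
\frac{2\gamma'(L)\cdot w(L)}{f(L)^2}+\int_0^L\frac{|w'|^2-|w|^2}{f^2}\,dt\leq0.
\end{equation*}
This looks like a second variation formula, but it has no error term and $w$ need not be small. Thus the global problems reduce to one scalar Sturm--Liouville equation with weight $f^{-2}$. The function $f$ always satisfies $|f'|\leq f$ and $f''\leq f$. Under these constraints the worst case is $e^{-t}$ for convexity and $\cosh(t-\tau)$ for uniqueness, and both occur in actual domains. No curvature bounds or approximation of the domain are needed.

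Section \ref{prelim} derives the Euler equation and the constraints on $f$, and Section \ref{profiles} treats the scalar equation. Section \ref{mainsec} proves the above inequality in a monotone form. The positive parts of the theorems follow in Section \ref{proofs}, and the examples are in Section \ref{sharp}.

\section{Preliminaries}\label{prelim}

\subsection*{Canonical parametrization}
Lipschitz paths in $H$ are differentiable almost everywhere. We call a Lipschitz path $\sigma:[0,L]\to\Omega$ \textit{subunit} if $|\sigma'|\leq\delta(\sigma)$ a.e., and \textit{canonically parametrized} if equality holds a.e. Every rectifiable path has a canonical parametrization, which we always use for geodesics. The \textit{profile} of a canonically parametrized path $\gamma$ is $f=\delta\circ\gamma$.

Since $\delta$ is $1$-Lipschitz, a subunit path starting from $x$ satisfies
\begin{equation}\label{basic}
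e^{-t}\delta(x)\leq\delta(\sigma(t))\leq e^t\delta(x),\qquad|\sigma(t)-x|\leq(e^t-1)\delta(x).
\end{equation}
Hence such paths are uniformly Lipschitz on $[0,L]$, and a pointwise limit of them is a uniform limit and again a subunit path in $\Omega$. We also use the following standard facts. The metric $d_Q$ induces the norm topology, the closure of $B_Q(x,r)$ in $H$ is $\overline B_Q(x,r)=\{z\in\Omega:d_Q(x,z)\leq r\}$, and polygonal paths suffice in the definition of $d_Q$.

Let $V\subset H$ be a closed linear subspace. A \textit{$V$-geodesic} is a path in $\Omega\cap V$ which minimizes $l_Q$ among the paths in $\Omega\cap V$ with the same endpoints. If $\dim V<\infty$, any two points that can be joined in $\Omega\cap V$ are joined by a $V$-geodesic, by the Arzelà--Ascoli theorem. A path is a \textit{local} $V$-geodesic if it is a $V$-geodesic in a neighbourhood of each parameter value. Subspaces serve only to construct geodesics in infinite dimensions, and we drop $V$ from the terminology when $V=H$.

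\begin{proposition}\label{dist}
For $z\in\Omega$ and $h\in H$ the one-sided derivative $\delta'(z;h)=\lim_{s\downarrow0}(\delta(z+sh)-\delta(z))/s$ exists. It is positively homogeneous and $1$-Lipschitz in $h$, and
\begin{equation*}
\delta(z+h)^2\leq\delta(z)^2+2\delta(z)\delta'(z;h)+|h|^2.
\end{equation*}
\end{proposition}
\begin{proof}
The function $\delta(z)^2-|z|^2=\inf_{b\notin\Omega}(|b|^2-2b\cdot z)$ is concave on $H$. So it has one-sided directional derivatives and lies below its one-sided tangents, which is the stated inequality. The Lipschitz bound is inherited from $\delta$.
\end{proof}

\subsection*{Extremals}
Let $\gamma:[0,L]\to\Omega\cap V$ be canonically parametrized, with profile $f$. We call $\gamma$ a \textit{$V$-extremal} if $\gamma'$ is Lipschitz and the field $\xi$ defined a.e.\ by
\begin{equation}\label{euler}
\Big(\frac{\gamma'}{f^2}\Big)'=-\frac{\xi}{f}
\end{equation}
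satisfies $|\xi|\leq1$ and
\begin{equation}\label{super}
\delta(\gamma(t)+h)^2\leq f(t)^2+2f(t)\,\xi(t)\cdot h+|h|^2,\qquad h\in V.
\end{equation}
More precisely, for each separable subspace of $V$ we require that, for a.e.\ $t$, \eqref{super} holds for all $h$ in that subspace. This is all we shall need, since the span of finitely many paths is separable.

The next lemma includes the known regularity of geodesics (see \cite{Ma,V1}).

\begin{lemma}\label{EL}
Every local $V$-geodesic is a $V$-extremal.
\end{lemma}
\begin{proof}
The claim is local, so let $\gamma:[0,L]\to\Omega$ be a $V$-geodesic. Let $w:[0,L]\to V$ be Lipschitz with $w(0)=w(L)=0$. For small $s\geq0$ the Cauchy--Schwarz inequality gives
\begin{equation*}
\int_0^L\frac{|\gamma'+sw'|^2}{\delta(\gamma+sw)^2}\,dt\geq\frac{l_Q(\gamma+sw)^2}{L}\geq L,
\end{equation*}
with equality at $s=0$. We take the right derivative at $s=0$ by dominated convergence and use $|\gamma'|=f$. This gives
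\begin{equation}\label{first}
\int_0^L\frac{\gamma'\cdot w'}{f^2}\,dt\geq\int_0^L\frac{\delta'(\gamma;w)}{f}\,dt.
\end{equation}
Applied to $\pm w$, it shows that the left side is at most $\int|w|/f$ in absolute value. By the Riesz representation theorem, the left side equals $\int\xi\cdot w/f$ for some $\xi\in L^2([0,L];V)$ and all such $w$. Hence $\gamma'/f^2$ has an absolutely continuous representative satisfying \eqref{euler}.

Now take $w=\varphi h$ in \eqref{first}, where $h\in V$ and $\varphi\geq0$ is a test function. We get $\xi(t)\cdot h\geq\delta'(\gamma(t);h)$ for a.e.\ $t$. By continuity in $h$, one null set serves for all $h$ in a given separable subspace. So \eqref{super} follows from Proposition \ref{dist}. Since $\xi$ is essentially separably valued, we may also take $h=-\xi(t)$. This gives $-|\xi|^2\geq-|\xi|$, so $|\xi|\leq1$ a.e. Therefore $\gamma'/f^2$ and $\gamma'$ are Lipschitz.
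\end{proof}

\begin{lemma}\label{profile}
Let $\gamma$ be a $V$-extremal with profile $f$ and unit tangent $T=\gamma'/f$. Then, almost everywhere, $|T'|\leq1$ and
\begin{equation}\label{acc}
\gamma''=2(\xi\cdot T)\gamma'-f\xi.
\end{equation}
In the sense of distributions,
\begin{equation}\label{fpp}
f''\leq(1-|T'|^2)f.
\end{equation}
In particular, if $f''=f$, then $T$ is constant and $\gamma$ is a line segment.
\end{lemma}
\begin{proof}
Put $p=f'/f$. Differentiating $|\gamma'/f^2|^2=f^{-2}$ with the help of \eqref{euler}, we get $p=\xi\cdot T$. Differentiating $T=f\,(\gamma'/f^2)$, we get $T'=pT-\xi$. Thus $|T'|^2=|\xi|^2-p^2\leq1$, and \eqref{acc} follows from $\gamma'=fT$.

Let $F=f^2$. Adding the inequalities \eqref{super} for $h_\pm=\gamma(t\pm s)-\gamma(t)$ gives
\begin{equation*}
\frac{F(t+s)+F(t-s)-2F(t)}{s^2}\leq2f\xi\cdot\frac{h_++h_-}{s^2}+\frac{|h_+|^2+|h_-|^2}{s^2}.
\end{equation*}
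As $s\to0$, the right side stays bounded and converges a.e. Hence, as distributions,
\begin{equation*}
F''\leq2f\xi\cdot\gamma''+2f^2=2f^2(2p^2-|\xi|^2+1)=2f^2(1+p^2-|T'|^2).
\end{equation*}
In particular $F''$ is a Radon measure on $(0,L)$. The product rule applied to $f'=F'/(2f)$ gives $f''=F''/(2f)-p^2f$, and \eqref{fpp} follows.
\end{proof}

\section{Admissible profiles}\label{profiles}
A positive Lipschitz function $f$ on $[0,L]$ is \textit{admissible} if $|f'|\leq f$ a.e.\ and $f''\leq f$ as distributions. By Lemma \ref{profile}, the profile of a $V$-extremal is admissible. An admissible $f$ differs from a concave function by a quadratic. It therefore has a left derivative at every point of $(0,L]$, and from now on $f'$ denotes this left derivative.

Let $u=u_f$ be the solution of
\begin{equation}\label{ode}
\Big(\frac{u'}{f^2}\Big)'=-\frac{u}{f^2},\qquad u(0)=0,\quad u'(0)=1.
\end{equation}
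This is a linear system for $(u,u'/f^2)$ with continuous coefficients. Thus $u'$ is Lipschitz, $u$ and $u'$ have no common zero, and both depend continuously on $f$ in the uniform norm. Multiplying $f$ by a constant does not change $u$.

\subsection*{The model profiles}
For $m\in[-1,1]$ let $g_m(t)=\cosh t+m\sinh t$ and
\begin{equation*}
U_m(t)=(1+mt)g_m'-mg_m=\sinh t+mt\sinh t+m^2(t\cosh t-\sinh t).
\end{equation*}
Then $U_m'=(1+mt)g_m$, from which it follows that $U_m$ solves \eqref{ode} with $f=g_m$. Note that $g_{-1}=e^{-t}$ and $U_{-1}=te^{-t}$. If $m=-\tanh a$, then $g_m=\cosh(t-a)/\cosh a$.

\begin{proposition}\label{model}
For every $m\in[-1,1]$ we have $U_m>0$ on $(0,2\tau)$ and $U_m'/U_m>g_m'/g_m$ on $(0,\rho)$.
\end{proposition}
\begin{proof}
For fixed $t>0$, $U_m(t)$ is a quadratic polynomial in $m$ with positive leading coefficient and discriminant
\begin{equation*}
(t^2-4t\coth t+4)\sinh^2t=\Big(t-2\tanh\frac t2\Big)\Big(t-2\coth\frac t2\Big)\sinh^2t.
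\end{equation*}
This is negative for $0<t<2\tau$, which proves the first claim. Next, since $g_m^2-(g_m')^2=1-m^2$,
\begin{equation*}
U_m'g_m-U_mg_m'=(1-m^2)(1+mt)+mg_mg_m'.
\end{equation*}
This is positive for all $t>0$ if $m\geq0$ or $m=-1$. In the remaining case $m=-\tanh a$ with $a>0$, and
\begin{equation}\label{focal}
U_m'g_m-U_mg_m'=\frac{\tanh a}{\cosh^2a}\Big(\coth a-t-\frac12\sinh(2t-2a)\Big).
\end{equation}
By \eqref{rho}, this is positive for $t<\rho_a$ and negative for $t>\rho_a$.
\end{proof}

We now make a Sturm comparison between $f$ and the model which is tangent to it, up to a constant factor, at the maximum point of $u$.

\begin{lemma}\label{sturm}
Let $f$ be admissible on $[0,L]$, where $0<L\leq2\tau$, and let $u=u_f$.
\begin{enumerate}
\item We have $u>0$ on $(0,L)$. If $u(L)=0$, then $L=2\tau$ and $f''=f$.
\item If $L\leq1$, then $u'(L)/u(L)\geq(1-L)/L$. Equality implies $f''=f$.
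\item If $L<\rho$, then $u'(L)/u(L)>f'(L)/f(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $p=f'/f$ and
\begin{equation*}
P_m=\frac{g_m'}{g_m}=\frac{m+\tanh t}{1+m\tanh t},
\end{equation*}
which is increasing in $m$. The functions $A=e^{-t}(f+f')$ and $B=e^t(f-f')$ are nonnegative and have no common zero. Since $f''\leq f$, the first is nonincreasing and the second nondecreasing on $(0,L]$. Hence
\begin{equation*}
\mu=\frac{A-B}{A+B}=\frac{p-\tanh t}{1-p\tanh t}\in[-1,1]
\end{equation*}
is nonincreasing, and $p(t)=P_{\mu(t)}(t)$.

For any $m$ put $W_m=(u'U_m-uU_m')/g_m^2$. Since $u''=2pu'-u$ a.e.\ and $U_m''=2P_mU_m'-U_m$, we have
\begin{equation}\label{wronski}
W_m(0)=0,\qquad W_m'=\frac{2(p-P_m)\,u'\,U_m}{g_m^2}\quad\text{a.e.}
\end{equation}
Let $b$ and $c$ be the first zeros of $u$ and of $u'$ in $(0,L]$, each taken to be $L$ if there is no such zero. Then $c\leq b$. By \eqref{ode}, $u'/f^2$ is strictly decreasing on $[0,b]$, so $u'>0$ on $[0,c)$ and $u'<0$ on $(c,b]$.

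Choose $m=\mu(c)$. Then $p\geq P_m$ on $(0,c]$ and $p\leq P_m$ on $[c,L]$. By Proposition \ref{model} and \eqref{wronski}, $W_m$ is nondecreasing, and hence nonnegative, on $[0,b]$. So $u/U_m$ is nondecreasing on $(0,b)$. Its limit at $0$ is $1$, whence $u\geq U_m$ on $[0,b]$. If $b<L$, this gives the contradiction $0=u(b)\geq U_m(b)>0$. Thus $b=L$ and $u>0$ on $(0,L)$.

If $u(L)=0$, then $U_m(L)=0$, so $L=2\tau$ and $W_m(L)=0$. Then $W_m\equiv0$, and \eqref{wronski} forces $p=P_m$ a.e. Hence $f=f(0)g_m$. This proves (1).

If $L<\rho$, then $W_m(L)\geq0$ and Proposition \ref{model} give
\begin{equation*}
\frac{u'(L)}{u(L)}\geq\frac{U_m'(L)}{U_m(L)}>P_m(L)\geq p(L),
\end{equation*}
which is (3).

Finally let $L\leq1$. On $(0,L)$ we have $U_m'=(1+mt)g_m>0$ and $W_m\geq0$, so $u'>0$ there. Since $p\geq-1=P_{-1}$, formula \eqref{wronski} shows that $W_{-1}(L)\geq0$, with equality only if $f=f(0)e^{-t}$. As $U_{-1}'/U_{-1}=(1-t)/t$, this is (2).
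\end{proof}

\section{The main lemma}\label{mainsec}
The following monotonicity formula combines \eqref{super} with the classical Picone identity for \eqref{ode}.

\begin{lemma}\label{main}
Let $\gamma:[0,L]\to\Omega$ be a $V$-extremal with profile $f$, where $0<L\leq2\tau$, and let $u=u_f$. Let $\sigma:[0,L]\to\Omega\cap V$ be a subunit path with $\sigma(0)=\gamma(0)$. Put $w=\sigma-\gamma$ and
\begin{equation*}
\Phi=\frac1{f^2}\Big(2\gamma'\cdot w+\frac{u'}{u}|w|^2\Big).
\end{equation*}
Then $\Phi$ is locally Lipschitz on $(0,L)$, $\Phi(0+)=0$, and almost everywhere
\begin{equation}\label{mono}
-f^2\,\Phi'\geq u^2\Big|\Big(\frac wu\Big)'\Big|^2+\big(\delta(\sigma)^2-|\sigma'|^2\big)\geq0.
\end{equation}
If $w(L)=0$, then also $\Phi(L-)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{sturm}(1), $q=u'/u$ is locally Lipschitz on $(0,L)$, and hence so is $\Phi$. As $t\to0$ we have $|w|=O(t)$ and $q=O(1/t)$, so $\Phi(0+)=0$. The same argument applies at $L$ if $w(L)=0$, because a zero of $u$ at $L$ is necessarily simple.

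From \eqref{euler} and \eqref{ode} we get
\begin{align*}
f^2\Big(\frac{2\gamma'\cdot w}{f^2}\Big)'&=2\gamma'\cdot w'-2f\xi\cdot w,\\
f^2\Big(\frac{q|w|^2}{f^2}\Big)'&=2q\,w\cdot w'-(1+q^2)|w|^2=|w'|^2-|w|^2-|w'-qw|^2.
\end{align*}
We add these and use $|\sigma'|^2=f^2+2\gamma'\cdot w'+|w'|^2$ to obtain
\begin{equation*}
-f^2\,\Phi'=|w'-qw|^2+\big(f^2+2f\xi\cdot w+|w|^2\big)-|\sigma'|^2.
\end{equation*}
Here $w'-qw=u\,(w/u)'$, and the expression in parentheses is at least $\delta(\sigma)^2$ by \eqref{super}.
\end{proof}

\begin{corollary}\label{stab}
In the situation of Lemma \ref{main}, suppose that $u(L)>0$, as is always the case if $L<2\tau$. Then
\begin{equation}\label{end}
f(L)^2\,\Phi(L)=2\gamma'(L)\cdot w(L)+\frac{u'(L)}{u(L)}|w(L)|^2\leq0,
\end{equation}
and for $0<t\leq L$,
\begin{equation}\label{stability}
\Big|\frac{w(t)}{u(t)}-\frac{w(L)}{u(L)}\Big|^2\leq|\Phi(L)|\int_t^L\frac{f^2}{u^2}\,ds.
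\end{equation}
\end{corollary}
\begin{proof}
By \eqref{mono}, $\int_0^L(u/f)^2|(w/u)'|^2\leq-\Phi(L)$. This gives \eqref{end}, and \eqref{stability} follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{The proofs of Theorems \ref{convex}--\ref{qhconvex}}\label{proofs}
In this section we prove everything except sharpness. A path of quasihyperbolic length at most $L$ is regarded as a subunit path on $[0,L]$: we parametrize it canonically and then let it rest at its endpoint.

\begin{proposition}\label{minimal}
An extremal $\gamma:[0,L]\to\Omega$ with $0<L\leq2\tau$ is a geodesic, and it is the only geodesic between its endpoints.
\end{proposition}
\begin{proof}
Let $\sigma$ be a path with the same endpoints and $l_Q(\sigma)\leq L$. In Lemma \ref{main} we have $\Phi(0+)=\Phi(L-)=0$, so both nonnegative terms in the middle of \eqref{mono} vanish a.e. The second gives $l_Q(\sigma)=L$. Hence $\gamma$ and $\sigma$ are geodesics. The first gives $w=uv$ for a constant vector $v$.

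Suppose that $\sigma\neq\gamma$. Then $v\neq0$, and $w(L)=0$ forces $u(L)=0$. By Lemmas \ref{sturm}(1) and \ref{profile}, $\gamma$ is a line segment. Since $\sigma$ is also an extremal, we can exchange the roles of the paths, so $\sigma$ is a line segment too. The endpoints agree, and therefore $\sigma=\gamma$, a contradiction.
\end{proof}

\begin{proposition}\label{exist}
If $0<d_Q(x,y)\leq2\tau$, then there is a geodesic from $x$ to $y$.
\end{proposition}
\begin{proof}
Let $L=d_Q(x,y)$. Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ such that $\Omega\cap V_j$ contains a polygonal path from $x$ to $y$ of length less than $L+1/j$. Take a $V_j$-geodesic from $x$ to $y$ and let $\gamma_j$ be its restriction to $[0,L]$. Then $\gamma_j(L)\to y$. It suffices to find a pointwise convergent subsequence of $(\gamma_j)$, since its limit is a subunit path on $[0,L]$ from $x$ to $y$.

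By \eqref{basic} and the Arzelà--Ascoli theorem, we may assume that the profiles $f_j$ converge uniformly to a positive function $f$. Then $f$ is admissible, and $u_{f_j}\to u=u_f$ in $C^1$.

Suppose first that $u(L)>0$. For $i<j$ apply Corollary \ref{stab} with $V=V_j$, $\gamma=\gamma_j$ and $\sigma=\gamma_i$. As $i,j\to\infty$ we have $w(L)\to0$, and hence $\Phi(L)\to0$. For fixed $t>0$, the functions $u_{f_j}$ with $j$ large are uniformly bounded away from zero on $[t,L]$. So \eqref{stability} shows that $(\gamma_j(t))$ is a Cauchy sequence.

Suppose then that $u(L)=0$, so that $f''=f$ by Lemma \ref{sturm}(1). Let $T_j$ be the unit tangent of $\gamma_j$. For every test function $\varphi\geq0$ on $(0,L)$, inequality \eqref{fpp} gives
\begin{equation*}
\int_0^L\varphi f_j|T_j'|^2\,dt\leq\int_0^Lf_j(\varphi-\varphi'')\,dt\to\int_0^Lf(\varphi-\varphi'')\,dt=0.
\end{equation*}
Since $|T_j'|\leq1$, it follows that $\int_0^L|T_j'|\to0$. Consequently
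\begin{equation*}
\gamma_j(t)-x-T_j(0)\int_0^tf\,ds\to0\quad\text{for all }t\in[0,L].
\end{equation*}
The case $t=L$ shows that $T_j(0)$ converges. Hence $\gamma_j(t)$ converges for every $t$.
\end{proof}

These two propositions and Lemma \ref{EL} prove parts (1) and (2) of Theorem \ref{unique}. For $d_Q(x,z)\leq2\tau$ we denote the geodesic from $x$ to $z$ by $\gamma_{x,z}$, and we put
\begin{equation*}
\Gamma_x(z,t)=\gamma_{x,z}\big(\min\{t,d_Q(x,z)\}\big).
\end{equation*}

\begin{proposition}\label{cont}
The map $\Gamma_x$ is continuous on $B_Q(x,2\tau)\times[0,2\tau]$.
\end{proposition}
\begin{proof}
The map is uniformly Lipschitz in $t$, so we may fix $t$ and let $z\to y$. The case $t=0$ is trivial. Put $L=d_Q(x,y)<2\tau$. If $t\geq L$, then $d_Q(\Gamma_x(z,t),z)\leq|d_Q(x,z)-L|$, so $\Gamma_x(z,t)\to y=\Gamma_x(y,t)$. If $0<t<L$, apply \eqref{stability} to $\gamma=\gamma_{x,y}$ and $\sigma=\Gamma_x(z,\cdot)_{|[0,L]}$. We have just seen that $w(L)\to0$, and therefore $w(t)\to0$.
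\end{proof}

\subsection*{Proof of Theorem \ref{unique}(3)}
We use a standard topological argument, cf.\ \cite[II.5.12]{BH}. Let $H=\rn$ and let the given geodesic start from $x$. By the Arzelà--Ascoli theorem, among its prolongations to geodesics from $x$ of length at most $2\tau$ there is a longest one, say $\gamma_{x,y}$.

Suppose that $d_Q(x,y)<2\tau$. Let $S\subset B_Q(x,2\tau)$ be a small Euclidean sphere centred at $y$. On $S\times[0,2\tau]$, the map $\Gamma_x$ is a homotopy from a constant to the inclusion of $S$. That inclusion is not null-homotopic in $\rn\setminus\{y\}$, so $y$ lies on $\gamma_{x,z}$ for some $z\in S$. By uniqueness, $\gamma_{x,z}$ is a proper prolongation of $\gamma_{x,y}$. This is a contradiction.
\hfill$\Box$

\subsection*{Proof of Theorem \ref{convex}}
Let $d_Q(x,y)=r\leq1$, $\gamma=\gamma_{x,y}$ and $\nu=\gamma'(r)/\delta(y)$. For $z\in\overline B_Q(x,r)$ apply Corollary \ref{stab} with $L=r$ and $\sigma=\Gamma_x(z,\cdot)_{|[0,r]}$, so that $w(r)=z-y$. Then \eqref{end} and Lemma \ref{sturm}(2) give \eqref{support}.

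We claim that, even when $r=1$,
\begin{equation}\label{strict}
\nu\cdot(z-y)<0\quad\text{for all }z\in\overline B_Q(x,r)\setminus\{y\}.
\end{equation}
If this fails for some $z$, then \eqref{end} and Lemma \ref{sturm}(2) force $r=1$, $\nu\cdot(z-y)=0$, $u'(1)=0$ and $\Phi(1)=0$. By the equality case of Lemma \ref{sturm}(2) and by Lemma \ref{profile}, $\gamma'=f\nu$ on $[0,1]$. By \eqref{stability}, $w=uv$, where $v=(z-y)/u(1)$ is nonzero and orthogonal to $\nu$. Thus
\begin{equation*}
\delta(\sigma)^2\geq|\sigma'|^2=f^2+(u')^2|v|^2.
\end{equation*}
Letting $t\to0$ gives $\delta(x)^2\geq\delta(x)^2+|v|^2$, which is absurd. This proves \eqref{strict}.

By \eqref{strict}, no point of $\partial B_Q(x,r)$ lies strictly between two points of $\overline B_Q(x,r)$. In particular a segment with endpoints in $B_Q(x,r)$ does not meet the boundary. So the ball and its closure are convex, and the same observation shows that the convexity is strict.
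\hfill$\Box$

\medskip
Theorem \ref{qhconvex} rests on the fact that a geodesic cannot touch a small sphere from the inside.

\begin{lemma}\label{touch}
Let $\beta:[-\eps,\eps]\to\Omega$ be a geodesic, $y=\beta(0)$ and $0<r=d_Q(x,y)<\rho$. Then $\beta$ is not contained in $\overline B_Q(x,r)$.
\end{lemma}
\begin{proof}
Suppose that it is. Let $\gamma=\gamma_{x,y}$, with profile $f$ and $u=u_f$. By \eqref{end},
\begin{equation}\label{inside}
2\gamma'(r)\cdot(\beta(s)-y)+\frac{u'(r)}{u(r)}|\beta(s)-y|^2\leq0\quad\text{for }|s|\leq\eps.
\end{equation}
The first order terms give $\gamma'(r)\cdot\beta'(0)=0$. Let $\eta$ be the field associated with $\beta$ by \eqref{euler}. Then \eqref{acc} gives, for a.e.\ $s$,
\begin{equation}\label{bend}
\gamma'(r)\cdot\beta''(s)=-f(r)\,\eta(s)\cdot\gamma'(r)+o(1)\quad\text{as }s\to0.
\end{equation}

Let $\Lambda$ be the essential upper limit of $\eta(s)\cdot\gamma'(r)$ as $s\to0$. Fix a small $t>0$ and use \eqref{super} for $\beta$ with $h=\gamma(r-t)-\beta(s)$. Let $s\to0$ along a sequence which realizes $\Lambda$ and avoids the exceptional null set. Since $\gamma(r-t)-y=-t\gamma'(r)+O(t^2)$, we get
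\begin{equation*}
f(r-t)^2\leq f(r)^2-2tf(r)\Lambda+O(t^2).
\end{equation*}
Hence $\Lambda\leq f'(r)$, where $f'$ is the left derivative as before. Integrating \eqref{bend} twice, we find that
\begin{equation*}
2\gamma'(r)\cdot(\beta(s)-y)\geq-f(r)f'(r)s^2+o(s^2).
\end{equation*}
Also $|\beta(s)-y|^2=f(r)^2s^2+o(s^2)$. Now \eqref{inside} gives $u'(r)/u(r)\leq f'(r)/f(r)$, contrary to Lemma \ref{sturm}(3).
\end{proof}

\subsection*{Proof of Theorem \ref{qhconvex}}
Let $y,z\in B_Q(x,r)$ and put
\begin{equation*}
r'=\max\{d_Q(x,y),d_Q(x,z)\}<r\leq\rho,\qquad z_s=\Gamma_x(z,s).
\end{equation*}
Then $d_Q(y,z_s)\leq2r'<2\tau$ for $s\in[0,2\tau]$. Let $M(s)$ be the maximum of $d_Q(x,\cdot)$ on $\gamma_{y,z_s}$. By Proposition \ref{cont}, $M$ is continuous, and $M(0)=d_Q(x,y)\leq r'$. A value $M(s)\in(r',\rho)$ would be attained at an interior point of $\gamma_{y,z_s}$, which Lemma \ref{touch} excludes. Hence $M(2\tau)\leq r'$, and $\gamma_{y,z}$ lies in $B_Q(x,r)$.
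\hfill$\Box$

\section{Sharpness of the constants}\label{sharp}

\subsection*{Convexity}
The sharpness in Theorem \ref{convex} is known \cite{MO,Kl}, and we recall the reason. Let $\Omega=H\setminus\{0\}$, identify a plane through $0$ with $\mathbb C$, and let $x=1$. The path $e^{t\zeta}$, $0\leq t\leq1$, has quasihyperbolic length $|\zeta|$. So the two points $\exp(-\sqrt{r^2-\theta^2}\pm i\theta)$ belong to $\overline B_Q(x,r)$. Their midpoint is
\begin{equation*}
e^{-r}\Big(1+\frac{1-r}{2r}\,\theta^2+O(\theta^4)\Big).
\end{equation*}
If $r>1$ and $\theta\neq0$ is small, this point is outside $\overline B_Q(x,r)$ by \eqref{basic}.

\subsection*{The complement of two rays}
Let $\dim H\geq3$, let $e_0,e_1,e_2$ be orthonormal, and write $z_j=z\cdot e_j$. Consider the starlike domain
\begin{equation*}
\Omega_0=H\setminus\{se_0:|s|\geq1\}.
\end{equation*}
It is a variant of the twice punctured space, which is the extremal domain for the curvature bound in \cite{IP}. A starlike domain with non-unique geodesics was given earlier in \cite{KRT}. In $\Omega_0$,
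\begin{equation}\label{delta0}
\delta(z)^2=|z-z_0e_0|^2+(1-|z_0|)_+^2\leq1+|z|^2,
\end{equation}
with equality on the plane $V=\operatorname{span}(e_1,e_2)$. Thus $V$ carries the metric $|dz|^2/(1+|z|^2)$, known as Hamilton's cigar.

A unit speed Riemannian geodesic $\gamma$ of this surface satisfies \eqref{euler} with $\xi=\gamma/f$. By \eqref{delta0}, it satisfies \eqref{super} for all $h\in H$. It is therefore an extremal in $\Omega_0$, and its subarcs of length at most $2\tau$ are geodesics by Proposition \ref{minimal}. This applies to the axis
\begin{equation*}
\alpha(t)=(\sinh t)\,e_1,\quad\text{whose profile is }\cosh t.
\end{equation*}

By \eqref{delta0} we also have
\begin{equation}\label{e2}
\delta(z+se_2)^2=\delta(z)^2+2sz_2+s^2\quad\text{for all }z\in H,\ s\in\re.
\end{equation}
Let $\gamma$ be canonically parametrized on a compact interval $I$, with profile $f$ and $\gamma\cdot e_2\equiv0$. For a Lipschitz function $\psi:I\to\re$ it follows that
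\begin{equation}\label{second}
l_Q(\gamma+\eps\psi e_2)=\int_I\Big(\frac{f^2+\eps^2(\psi')^2}{f^2+\eps^2\psi^2}\Big)^{1/2}dt=|I|+\frac{\eps^2}2J(\psi)+O(\eps^4),
\end{equation}
where
\begin{equation*}
J(\psi)=\int_I\frac{(\psi')^2-\psi^2}{f^2}\,dt.
\end{equation*}
Finally, let $D\psi=(\psi'/\cosh^2t)'+\psi/\cosh^2t$ and $\psi_0(t)=\cosh t-t\sinh t$. Then
\begin{equation*}
\psi_0(\pm\tau)=0,\qquad\psi_0'=-t\cosh t,\qquad D\psi_0=0,\qquad D(\cosh t)=\frac2{\cosh^3t}.
\end{equation*}

\subsection*{Local geodesics and uniqueness}
Let $a>\tau$ and $\kappa=a\tanh a-1>0$. The function
\begin{equation*}
\psi=\psi_0+\kappa\cosh t=(a\tanh a-t\tanh t)\cosh t
\end{equation*}
is positive on $(-a,a)$ and vanishes at $\pm a$. For $\gamma=\alpha_{|[-a,a]}$, integration by parts gives
\begin{equation*}
J(\psi)=-\int_{-a}^a\psi\,D\psi\,dt=-2\kappa\int_{-a}^a\frac{\psi}{\cosh^3t}\,dt<0.
\end{equation*}
By \eqref{second},
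\begin{equation}\label{short}
\ell_a:=d_Q(\alpha(-a),\alpha(a))<2a.
\end{equation}
So $\alpha_{|[-a,a]}$ is a local geodesic of length $2a$ which is not a geodesic.

The map $z\mapsto z_1e_1+|z-z_0e_0-z_1e_1|\,e_2$ takes $\Omega_0$ into $V$. It is $1$-Lipschitz, fixes the axis and does not decrease $\delta$. Hence a $V$-geodesic from $\alpha(-a)$ to $\alpha(a)$ is a geodesic of $\Omega_0$. By \eqref{short} it is not contained in the axis, so its mirror image in the axis is a second geodesic. Since $a>\tau$ was arbitrary, the constant $2\tau$ is sharp both for local geodesics and for uniqueness.

\subsection*{Prolongation}
We show that the geodesic $\alpha_{|[-\tau,\tau]}$, of length $2\tau$, cannot be prolonged at all. By symmetry it suffices to exclude a geodesic $\gamma:[-\tau,b]\to\Omega_0$ with $b>\tau$ which extends it.

Let $f$ be the profile of such a $\gamma$, and let $\varphi=\gamma\cdot e_2$. Comparing \eqref{e2} with \eqref{super} for $h=\pm e_2$ gives $f\,\xi\cdot e_2=\varphi$. By \eqref{euler}, $\varphi$ solves the linear equation $(\varphi'/f^2)'=-\varphi/f^2$. It vanishes on $[-\tau,\tau]$, and hence everywhere. Thus \eqref{second} applies, and $J(\psi)\geq0$ for all Lipschitz $\psi$ vanishing at $-\tau$ and $b$.

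Let $\psi$ equal $\psi_0$ on $[-\tau,\tau]$ and $0$ on $[\tau,b]$. Let $\chi$ be Lipschitz with $\chi(-\tau)=\chi(b)=0$ and $\chi(\tau)=1$. Integration by parts on $[-\tau,\tau]$ gives
\begin{equation*}
J(\psi+s\chi)=2s\,\frac{\psi_0'(\tau)}{\cosh^2\tau}+s^2J(\chi).
\end{equation*}
This is negative for small $s>0$, a contradiction.

\subsection*{Quasihyperbolic convexity}
Choose $a>0$ with $\rho_a=\rho$, and let $\rho<r<2\tau$. Put $\gamma(t)=\alpha(t-a)$, $x=\gamma(0)$ and $y=\gamma(r)$, so that $d_Q(x,y)=r$ in $\Omega_0$. Here $f=\cosh(t-a)$ and $u=U_m$ with $m=-\tanh a$. By \eqref{focal},
\begin{equation*}
q:=\frac{u'(r)}{u(r)}<\frac{f'(r)}{f(r)}=:p.
\end{equation*}
Let $\beta$ be the Riemannian geodesic of $V$ with $\beta(0)=y$ and $\beta'(0)=f(r)e_2$. Its field $\xi$ equals $pe_1$ at $y$, so \eqref{acc} gives
\begin{equation*}
\beta(s)=y+sf(r)e_2-\tfrac12ps^2f(r)e_1+O(|s|^3).
\end{equation*}
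Put $\eps=sf(r)/u(r)$ and $t_s=r-\frac12ps^2$. The path $\gamma+\eps ue_2$ on $[0,t_s]$ starts from $x$ and ends within $O(|s|^3)$ of $\beta(s)$. On this interval $J(u)=u(t_s)u'(t_s)/f(t_s)^2$ by \eqref{ode}. Hence \eqref{second} yields
\begin{equation*}
d_Q(x,\beta(s))\leq r+\tfrac12(q-p)s^2+O(|s|^3)<r
\end{equation*}
for small $s\neq0$. For small $s>0$, the geodesic $\beta_{|[-s,s]}$ therefore has its endpoints in $B_Q(x,r)$ and passes through $y\notin B_Q(x,r)$. This completes the proof of Theorem \ref{qhconvex}.

\subsection*{Existence}
The last example is in the spirit of Grossman's ellipsoid \cite{Gr}. Let $\dim H=\infty$ and extend $e_0,e_1,e_2$ to an orthonormal sequence $(e_j)$. The set
\begin{equation*}
K=\Big\{b\in H:b_1=0,\ b_0^2\geq1+\sum_{j\geq2}jb_j^2\Big\}
\end{equation*}
is closed by Fatou's lemma, and $\Omega_1=H\setminus K$ is starlike with respect to $0$. Let $\delta_i$ and $l_i$ denote the distance function and the quasihyperbolic length in $\Omega_i$, $i=0,1$. Then
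\begin{align*}
\delta_1(z)^2&=z_1^2+\inf_{(b_j)}\Big\{\sum_{j\geq2}(z_j-b_j)^2+\Big(\Big(1+\sum_{j\geq2}jb_j^2\Big)^{1/2}-|z_0|\Big)_+^2\Big\}\\
&\leq1+z_1^2+\sum_{j\geq2}\frac j{j+1}z_j^2,
\end{align*}
with equality if $z_0=0$, in which case the minimum is attained at $b_j=z_j/(j+1)$.

Fix $a>\tau$, and let $\varphi_1e_1+\varphi_2e_2$ be a geodesic of $\Omega_0$ from $\alpha(-a)$ to $\alpha(a)$, as found above. Then $l_1(\varphi_1e_1+\varphi_2e_j)\to\ell_a$ as $j\to\infty$. So the distance between $\alpha(-a)$ and $\alpha(a)$ in $\Omega_1$ is at most $\ell_a<2a$.

On the other hand, let $\sigma$ be any rectifiable path joining these points in $\Omega_1$. The map
\begin{equation*}
R(z)=z_1e_1+\Big(\sum_{j\geq2}z_j^2\Big)^{1/2}e_2
\end{equation*}
is $1$-Lipschitz, and $\delta_1(z)\leq\delta_0(R(z))$, with strict inequality unless $R(z)$ lies on the axis. If $R\circ\sigma$ stays on the axis, then $l_1(\sigma)\geq2a>\ell_a$. Otherwise $l_1(\sigma)>l_0(R\circ\sigma)\geq\ell_a$. Thus no geodesic of $\Omega_1$ joins $\alpha(-a)$ to $\alpha(a)$. Since $a>\tau$ was arbitrary, the proof of Theorem \ref{unique} is complete.

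\end{document}
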